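\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\diam}{\hfill$\Diamond$}

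\begin{document}

\title[Presentations of Bianchi groups]{Closed-form presentations of Bianchi groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one explicit finite presentation of $\PSL_2(\cO)$ that holds for the ring of integers $\cO$ of every quadratic field, imaginary or real. If $\Delta$ is the discriminant, the generators are translations together with the binary quadratic forms of discriminant $\Delta$ modulo $n$, for $n\leq\sqrt{|\Delta|}$. Besides two- and three-term relations of Manin's type, there is a four-term relation for each solution of $\Delta=b^2+4n_1n_3+4n_2n_4$ with $|n_i|\leq\sqrt{|\Delta|}$. No fundamental domain is computed. We deduce a uniform presentation of modular symbols. We also prove that every Bianchi group is generated by matrices with bottom-left entry $O(\sqrt{|\Delta|}(\log|\Delta|)^4)$, which is optimal up to the logarithm. The Ford domain can require entries as large as $|\Delta|/16$.
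\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $K$ be a quadratic field with ring of integers $\cO$ and discriminant $\Delta$, and let $\Gamma=\PSL_2(\cO)=\SL_2(\cO)/\{\pm1\}$. This is a Bianchi group when $\Delta<0$ and a Hilbert modular group when $\Delta>0$. Ever since Bianchi's memoir of 1892 \cite{bianchi}, generators and relations have been found one field at a time. One computes a fundamental polyhedron or a tessellation of hyperbolic space and reads off how its faces are paired \cite{swan} \cite{yasaki} \cite{page}. Calculations with Bianchi modular forms begin with the same precomputation \cite{cremona} \cite{cty}. For real fields, too, there are presentations for particular discriminants \cite{kw} and a geometric method for producing others \cite{jkr}.

Martin \cite{martin} points out that even a generating set has no known general description when $\Delta<0$, and he bounds the entries of the generators that come from the Ford domain. Our purpose is to write down both generators and relations for all $\Delta$ at once. They are built from the following objects.

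\begin{definition}\label{def:symbol}
A \emph{symbol} of \emph{level} $n\geq0$ is a triple of integers $s=[A,B,C]_n$, with $A$ and $C$ taken modulo $n$ and $B$ modulo $2n$, such that
$$B^2-4AC\equiv\Delta\pmod{4n}.$$
Congruence modulo $0$ means equality. We put $[A,B,C]_{-n}=[-A,B,-C]_n$, also when $n=0$. The \emph{reverse} of $s$ is $\bar s=[C,-B,A]_n$. The \emph{source} and \emph{target} of $s$ are the ideals
$$\fa(s)=\Big(n,A,\frac{-B+\sqrt\Delta}{2}\Big)\hspace{0.5cm}\text{and}\hspace{0.5cm}\fb(s)=\fa(\bar s).$$
\end{definition}

\begin{definition}\label{def:cycle}
A \emph{cycle} is a sequence $s_1,\dots,s_k$ of symbols of one of the forms
\begin{gather}
[A,B,C]_n,\quad[C,-B,A]_n,\label{eq:two}\\
[A,B,C]_n,\quad[C,-B-2C,A+B+C]_n,\quad[A+B+C,-B-2A,A]_n,\label{eq:three}\\
[n_4,b,-n_2]_{n_1},\quad[n_1,-b,-n_3]_{n_2},\quad[n_2,b,-n_4]_{n_3},\quad[n_3,-b,-n_1]_{n_4}.\label{eq:four}
\end{gather}
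Here $n\geq0$, and there is one cycle (\ref{eq:four}) for each solution in integers of
\begin{equation}\label{eq:quadric}
\Delta=b^2+4n_1n_3+4n_2n_4.
\end{equation}
Let $N=\lfloor\sqrt{|\Delta|}\rfloor$. A symbol is \emph{small} if $1\leq n\leq N$, or if $n=0$ and $|A|,|C|\leq N$. A cycle is small if its symbols are.
\end{definition}

Each cycle gives a relation, in which the symbols alternate with translations. The translation lengths come from the extended Euclidean algorithm.

\begin{notation}\label{not:theta}
For each symbol $s$ of level $n>0$, fix representatives $A,B,C$ and let $\tau=(-B+\sqrt\Delta)/2$, with conjugate $\bar\tau$. Fix $\rho_1,\rho_2,\rho_3\in\fa(s)^{-1}$ with $\rho_1n+\rho_2\tau+\rho_3A=1$, and put
$$\xi(s)=-\frac{\rho_2C+\rho_3\bar\tau}{n}.$$
Given a cycle, define $\theta_1,\dots,\theta_k$ as follows, with indices modulo $k$. For (\ref{eq:two}), and for (\ref{eq:three}) with $n=0$, let $\theta_i=0$. For (\ref{eq:three}) with $n>0$, let $\theta_i=\xi(\bar s_i)-\xi(s_{i+1})-1/n$. For (\ref{eq:four}), let $\tau_i=((-1)^ib+\sqrt\Delta)/2$ and
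$$\theta_i=\begin{cases}
\xi(\bar s_i)-\xi(s_{i+1})+\dfrac{\tau_i}{n_in_{i+1}}&\text{if }n_in_{i+1}\neq0,\\[8pt]
\dfrac{n_{i-1}^2}{\tau_{i+1}^2}\,\xi(\bar s_{i-1})-\xi(s_{i+1})+\dfrac{n_{i+2}}{n_{i+1}\tau_{i+1}}&\text{if }n_i=0,\\[8pt]
0&\text{if }n_{i+1}=0.
\end{cases}$$
(Consecutive $n_i$ cannot both vanish, because $\Delta$ is not a square.)
\end{notation}

An ideal of $\cO$ is \emph{primitive} if no rational integer greater than $1$ divides it.

\begin{theorem}\label{thm:main}
For every quadratic field, $\Gamma$ has the following presentation. There is a generator $x_s$ for each small symbol $s$, and a generator $t_\fa(\theta)$ for each primitive ideal $\fa$ of norm at most $N$ and each $\theta\in\fa^{-2}$. The relations are
\begin{enumerate}
\item[(i)] $t_\fa(\theta)t_\fa(\theta')=t_\fa(\theta+\theta')$,
\item[(ii)] $x_s=1$ if $s=[0,B,1]_n$ with $n\geq2$,
\item[(iii)] $x_s\,t_{\fb(s)}(\theta)\,x_s^{-1}=t_{\fa(s)}(\lambda^2\theta)$ if $s=[A,B,C]_0$, where $\lambda=(B+\sqrt\Delta)/2A$,
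\item[(iv)] $x_{s_1}t_{\fb(s_1)}(\theta_1)\cdots x_{s_k}t_{\fb(s_k)}(\theta_k)=1$ for each small cycle.
\end{enumerate}
Choosing a basis for each $\fa^{-2}\cong\bZ^2$ turns this into a finite presentation with $O(|\Delta|^{3/2})$ generators and relations.
\end{theorem}

The matrices that correspond to the generators are given in (\ref{eq:gs}) and (\ref{eq:iso}). If $n>0$ and $A$ and $C$ have inverses $A^*$ and $C^*$ modulo $n$, then $x_s$ may be taken to be the matrix of determinant $1$ of the form
$$\begin{bmatrix}A^*(B+\sqrt\Delta)/2&*\\ n&C^*(B-\sqrt\Delta)/2\end{bmatrix}.$$

For example, there is just one symbol of level $1$. With $\xi=0$, its generator $x$ is the inversion $z\mapsto-1/z$. Writing $t=t_\cO$, its cycles (\ref{eq:two}) and (\ref{eq:three}) give the relations $x^2=(xt(-1))^3=1$ of the modular group. When $\Delta=-8$, the solution $b=0$, $(n_i)=(1,1,-1,-1)$ of (\ref{eq:quadric}) gives the relation $(xt(\sqrt{-2})xt(-\sqrt{-2}))^2=1$, familiar from \cite{swan}.

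The proof also yields an analog, for every quadratic field, of Manin's presentation of modular symbols \cite{manin}. This is Corollary \ref{cor:manin}.

We return now to the size of entries, with $\Delta<0$. Swan's number $\cS(\Gamma)$ is the largest magnitude of a bottom-left entry among the matrices that pair faces of the Ford domain. Let $\delta\in\cO$ be a proper divisor of $\Delta$ of greatest magnitude, and let $J'=(\log|\Delta|/\log\log|\Delta|)^{4.27}$. Martin \cite{martin} proves that
$$|\delta|/8<\cS(\Gamma)\ll J'\max\big(|\delta|,J'\sqrt{|\Delta|}\big).$$
In particular, $\cS(\Gamma)>|\Delta|/16$ for even $\Delta$. This concerns a single generating set, and it leaves open whether the group itself needs such large entries.

\begin{definition}
Let $\cM(\Gamma)$ be the least $M$ such that $\Gamma$ is generated by matrices whose bottom-left entries have magnitude at most $M$.
\end{definition}

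\begin{theorem}\label{thm:entries}
For every imaginary quadratic field,
$$\Big\lfloor\tfrac14\sqrt{|\Delta|}\Big\rfloor\leq\cM(\Gamma)\ll\sqrt{|\Delta|}\,(\log|\Delta|)^4.$$
\end{theorem}

Thus $\log\cM(\Gamma)/\log|\Delta|$ tends to $1/2$ however $\Delta$ factors, while the same ratio for $\cS(\Gamma)$ oscillates between $1/2$ and $1$.

The idea behind both theorems is to regard $\cO^2$ as a symplectic lattice of rank four over $\bZ$. That viewpoint and the quadric (\ref{eq:quadric}) are classical for $\Delta>0$, where they come from Humbert's singular relations \cite[Chapter IX]{geer}. The isotropic pairs and symplectic bases of this lattice form a $2$-complex that does not depend on $\cO$. Complexes of this kind underlie work of Gunnells \cite{gunnells} and of Br\"uck, Patzt, and Sroka \cite{bps} on the symplectic Steinberg module, and we claim no novelty for the topology of the full complex. It has infinitely many $\Gamma$-orbits of cells, however. The new point is that the determinant over $\cO$ filters the complex, and that its fundamental group does not change once the filtration passes $\sqrt{|\Delta|}$.

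This is proved in Section \ref{sec:2}. Section \ref{sec:3} lists the orbits of cells and proves Theorem \ref{thm:main}. Section \ref{sec:4} treats modular symbols. The two bounds in Theorem \ref{thm:entries} are proved in Sections \ref{sec:5} and \ref{sec:6}.

\section{A simply connected complex}\label{sec:2}

In this section only, $\Delta$ is any integer congruent to $0$ or $1$ modulo $4$, and $\cO=\bZ[\omega]$ with $\omega=(\Delta+\sqrt\Delta)/2$. Here $\sqrt\Delta$ is the class of $X$ in $\bQ[X]/(X^2-\Delta)$. The case $\Delta=0$ will be needed.

\begin{notation}
Let $L=\cO^2$. For $v,w\in L$, let $[v,w]\in\cO$ be the determinant of the matrix with columns $v$ and $w$. Define $\pair vw\in\bZ$ by $[v,w]\in\bZ+\pair vw\,\omega$.
\end{notation}

The alternating form $\pair{\cdot}{\cdot}$ is unimodular on $L\cong\bZ^4$, and $\pair vw=0$ exactly when $[v,w]\in\bZ$. The words ``primitive" and ``basis," and the notation $v^\perp$, refer to this symplectic lattice over $\bZ$. We often use the Pl\"ucker identity
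\begin{equation}\label{eq:plucker}
[v_1,v_2][v_3,v_4]-[v_1,v_3][v_2,v_4]+[v_1,v_4][v_2,v_3]=0.
\end{equation}

\begin{definition}\label{def:X}
A \emph{plane} is a rank-two direct summand of the abelian group $L$ on which $\pair{\cdot}{\cdot}$ vanishes. Its \emph{level} is $|[v,w]|$ for any basis $v,w$.

The $2$-complex $\cX_\infty$ has a vertex for each pair $\pm v$ of primitive vectors. For each basis $v,w$ of a plane, it has an edge joining $v$ to $w$ and a triangle with vertices $v,w,v+w$. These have the level of the plane. It also has a square for each closed path of four edges whose vertices form a basis of $L$. The subcomplex $\cX_n$ consists of all vertices, the edges of level at most $n$, and the $2$-cells bounded by such edges.
\end{definition}

The vertices, edges, and triangles in one plane form a copy of the Farey tessellation, which is contractible.

A \emph{frame} is a basis $(v_1,v_2,v_3,v_4)$ of $L$ with $\pair{v_1}{v_3}=\pair{v_2}{v_4}=1$ in which cyclically consecutive vectors are orthogonal. Every square comes from a frame after a choice of signs, and every basis $(v_1,v_2)$ of a plane extends to a frame. Its extensions are obtained from any one of them by
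\begin{equation}\label{eq:extend}
v_3\mapsto v_3+kv_1+jv_2,\hspace{1cm}v_4\mapsto v_4+jv_1+iv_2\hspace{1cm}(i,j,k\in\bZ).
\end{equation}

The \emph{sides} of a frame are the integers
$$n_1=[v_1,v_2],\hspace{0.5cm}n_2=[v_2,v_3],\hspace{0.5cm}n_3=[v_3,v_4],\hspace{0.5cm}n_4=[v_1,v_4].$$
By (\ref{eq:plucker}), $[v_1,v_3][v_2,v_4]=n_1n_3+n_2n_4\in\bZ$. So there is an integer $b$ with
\begin{equation}\label{eq:diag}
[v_1,v_3]=\frac{-b+\sqrt\Delta}{2}\hspace{0.5cm}\text{and}\hspace{0.5cm}[v_2,v_4]=\frac{b+\sqrt\Delta}{2},
\end{equation}
and (\ref{eq:quadric}) holds. When the edge $v_1v_2$ is singled out, we write
\begin{equation}\label{eq:ABC}
(n,A,B,C)=(n_1,n_4,b,-n_2),\hspace{0.5cm}\text{so that}\hspace{0.5cm}\Delta=B^2-4AC+4nn_3.
\end{equation}
The substitution (\ref{eq:extend}) has the effect
\begin{equation}\label{eq:effect}
\begin{gathered}
(A,B,C)\mapsto(A+in,\,B-2jn,\,C+kn),\\
n_3\mapsto n_3+kA+jB+iC+(ik-j^2)n.
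\end{gathered}
\end{equation}
With $\tau=(-B+\sqrt\Delta)/2$ and $\bar\tau=(-B-\sqrt\Delta)/2$, Cramer's rule gives
\begin{equation}\label{eq:cramer}
nv_3=Cv_1+\tau v_2\hspace{0.5cm}\text{and}\hspace{0.5cm}nv_4=\bar\tau v_1+Av_2.
\end{equation}

\begin{lemma}\label{lem:form}
Given a frame, let $\iota$ be the linear map with $\iota v_1=v_4$ and $\iota v_2=-v_3$. If $(w_1,w_2)$ is obtained from $(v_1,v_2)$ by a substitution in $\SL_2(\bZ)$, then $(w_1,w_2,-\iota w_2,\iota w_1)$ is a frame with the same $n$ and $n_3$. Its form $Ax^2+Bxy+Cy^2$ is obtained from the original one by the same substitution.
\end{lemma}

\begin{proof}
On $\bZ v_1+\bZ v_2$, the bilinear forms $\pair{v}{\iota w}$, $[v,w]$, and $[\iota v,\iota w]$ are alternating, hence $\SL_2(\bZ)$-invariant. This proves the first claim. The second holds because $[v,\iota v]=Ax^2+Bxy+Cy^2$ for $v=xv_1+yv_2$.
\end{proof}

\begin{proposition}\label{prop:descent}
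If $n>\sqrt{|\Delta|}$, the inclusion $\cX_{n-1}\subset\cX_n$ induces a bijection on components and an isomorphism on fundamental groups.
\end{proposition}

\begin{proof}
Call an edge of level $n$ a \emph{top edge}. Consider a square with a chosen top edge, its \emph{base}, and write it as a frame with $[v_1,v_2]=n$. Put
$$\alpha=\frac An,\hspace{0.5cm}\beta=\frac B{2n},\hspace{0.5cm}\gamma=\frac Cn,\hspace{0.5cm}\varphi=-\frac{n_3}n,\hspace{0.5cm}\kappa=-\frac{\Delta}{4n^2}.$$
The other three edges have levels $n|\alpha|$, $n|\gamma|$, and $n|\varphi|$. By (\ref{eq:ABC}),
\begin{equation}\label{eq:phi}
\varphi=\kappa+\beta^2-\alpha\gamma,\hspace{0.5cm}\text{where}\hspace{0.5cm}|\kappa|<\tfrac14.
\end{equation}
By (\ref{eq:effect}), the squares on a given base correspond to the points $(\alpha,\beta,\gamma)$ in one coset of $\bZ^3$. Call a square \emph{low} if $|\alpha|,|\gamma|,|\varphi|<1$ and $|\alpha\gamma|\leq1/2$. Call it \emph{central} if $|\alpha|,|\beta|,|\gamma|\leq1/2$. Every top edge is the base of a central square, and central squares are low by (\ref{eq:phi}).

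Choose one central square on each top edge. Define a map $r$ from the $1$-skeleton of $\cX_n$ to $\cX_{n-1}$ that fixes the lower edges and sends each top edge along the other three edges of its chosen square. Say that a $2$-cell of $\cX_n$ is \emph{good} if $r$ sends its boundary to a loop that is null-homotopic in $\cX_{n-1}$. The chosen squares and the cells of $\cX_{n-1}$ are good.

We will show that every $2$-cell is good. Then $r$ extends to a retraction $\cX_n\to\cX_{n-1}$, which gives injectivity on components and fundamental groups. Surjectivity holds because the two complexes have the same vertices and each top edge is homotopic in $\cX_n$ to its image.

If all but one of the cells in a polyhedral $2$-sphere are good, then so is the last. We use three kinds of spheres.
\begin{enumerate}
\item[(a)] \emph{Changing $\alpha$ or $\gamma$ by $1$.} Replace $v_4$ by $v_4'=v_4\pm v_2$. The old and new squares form a sphere with the square $v_1v_4v_3v_4'$. The levels of this third square are the old and new values of $n|\alpha|$ and of $n|\varphi|$. The same holds for $\gamma$.
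\item[(b)] \emph{Changing $\beta$ by $1$.} Replace $v_3,v_4$ by $v_3'=v_3+\epsilon v_2$ and $v_4'=v_4+\epsilon v_1$, where $\epsilon=\pm1$. The old and new squares are two faces of a triangular prism. Its triangles $v_1v_4v_4'$ and $v_2v_3v_3'$ have levels $n|\alpha|$ and $n|\gamma|$. Its third square $v_4v_3v_3'v_4'$ has levels $n|\alpha|$, $n|\gamma|$, and the old and new values of $n|\varphi|$.
\item[(c)] \emph{Changing the base.} By Lemma \ref{lem:form}, the triangle with vertices $v_1,v_2,v_1+\epsilon v_2$ and its image under $\iota$ are the ends of a prism. They have levels $n$ and $n|\varphi|$. Let $\eta=\alpha+2\epsilon\beta+\gamma$. The three squares have the same $\varphi$, and their coordinates are
$$(\alpha,\beta,\gamma),\hspace{0.5cm}(\alpha,\beta+\epsilon\alpha,\eta),\hspace{0.5cm}(\eta,\beta+\epsilon\gamma,\gamma).$$
\end{enumerate}

\medskip
\noindent\textbf{Case 1:} Low squares.\hspace{\parindent}If a low square has $|\beta|>1/2$, move $\beta$ one unit toward $0$. This decreases $\varphi$, which stays above $-1/4-1/2$, so the new square is low. Once $|\beta|\leq1/2$, the condition $|\varphi|<1$ follows from $|\alpha\gamma|\leq1/2$. So we may decrease $|\alpha|$ and $|\gamma|$ by unit moves through low squares until we reach a central one. Any two central squares on the same base are joined by unit moves through central squares.

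For a unit move between two low squares, all other cells of the sphere in (a) or (b) lie in $\cX_{n-1}$. Since the chosen central square is good, every low square is good.\diam

\medskip
\noindent\textbf{Case 2:} Triangles of level $n$.\hspace{\parindent}Let the vertices be $v_1,v_2,v_1+v_2$, and use (c) with $\epsilon=1$. As the square on $v_1v_2$ varies, $(\alpha,\gamma,\eta)$ ranges over a coset of the lattice of integer triples with even sum.

Suppose first that this coset is not the set of integer triples with odd sum. Reduce each coordinate modulo $1$ into $[-1/2,1/2]$. If the resulting triple is outside our coset, it is nonzero. In that event, move a coordinate of greatest magnitude by one unit, across $0$. Either way we obtain a point of the coset whose coordinates have magnitude less than $1$, with any two magnitudes summing to at most $1$. The pairwise products then have magnitude at most $1/4$, and
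$$4|\beta^2-\alpha\gamma|=|\alpha^2+\gamma^2+\eta^2-2\alpha\gamma-2\alpha\eta-2\gamma\eta|\leq(|\alpha|+|\gamma|+|\eta|)^2\leq\tfrac94.$$
Thus $|\varphi|<1/4+9/16<1$. All three squares of the prism are low, and its other triangle is in $\cX_{n-1}$. So our triangle is good.

Now suppose the coset does consist of the integer triples with odd sum. Then $v_1v_2$ is the base of a central square with $(\alpha,\beta,\gamma)=(0,1/2,0)$. By Lemma \ref{lem:form}, the same is true of the other two edges of the triangle. Write $v^\sharp=\sqrt\Delta\,v/n$. For the square on $v_1v_2$, formula (\ref{eq:cramer}) gives
$$v_1^\sharp=-v_1-2v_4\hspace{0.5cm}\text{and}\hspace{0.5cm}v_2^\sharp=v_2+2v_3.$$
Hence $v_4,v_3,v_2^\sharp,v_1^\sharp$ is a basis of $L$, and it forms a square with levels $n|\varphi|$, $0$, $|\Delta|/n$, and $0$. These are all less than $n$. By Case 1, then, $r(v_1v_2)$ is homotopic in $\cX_{n-1}$ to the path
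$$v_1,\;v_4,\;v_1^\sharp,\;v_2^\sharp,\;v_3,\;v_2.$$
The part of this path between $v_i$ and $v_i^\sharp$ lies in the unique plane containing those two vectors. That plane has level $0$, is contractible, and depends only on $v_i$. So these parts cancel when the paths for all three edges are concatenated. What remains is conjugate to the boundary of the triangle $v_1^\sharp,v_2^\sharp,v_1^\sharp+v_2^\sharp$, which lies in $\cX_{n-1}$.\diam

\medskip
\noindent\textbf{Case 3:} All remaining squares.\hspace{\parindent}Take a square of $\cX_n$ with a base, so $|\alpha|,|\gamma|,|\varphi|\leq1$. We use lexicographic induction on
$$\big(\text{number of top edges},\;|B|,\;|A|+|C|\big).$$
Squares with no top edge are good, and so are all triangles.

Suppose $|\beta|\leq1/2$. Central squares are good, so by symmetry assume $|\alpha|>1/2$. Move $\alpha$ one unit toward $0$. The new values satisfy $|\alpha'|<1/2$ and $|\varphi'|<1/4+1/4+1/2=1$. The new square therefore comes earlier in the induction. The third square in (a) has fewer top edges than ours, since it omits the base and its two new edges have level less than $n$. So our square is good.

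Suppose $|\beta|>1/2$, and let $\varphi'=\kappa+(|\beta|-1)^2-\alpha\gamma$. Then $\varphi'<\varphi\leq1$. If $\varphi'>-1$, move $\beta$ one unit toward $0$. The new square has no more top edges and has smaller $|B|$. The third square in (b) has fewer top edges. Again our square is good.

Finally suppose $|\beta|>1/2$ and $\varphi'\leq-1$. With $y=\big||\beta|-1\big|$, this gives $1\geq\alpha\gamma>3/4+y^2$. So $\alpha$ and $\gamma$ have the same sign, and $|\alpha|+|\gamma|\geq2\alpha\gamma$. It follows that
$$1>|\alpha|+|\gamma|-2|\beta|>\tfrac32+2y^2-2-2y=-1+2\big(y-\tfrac12\big)^2\geq-1.$$
Use (c), choosing $\epsilon$ so that $\epsilon\beta$ and $\alpha$ have opposite signs. We have just shown that $|\eta|<1$, so neither new square has more top edges than ours. Both have smaller $|B|$, because $0<|\alpha|,|\gamma|\leq1<2|\beta|$. Thus our square is good.\diam

\medskip
This accounts for every $2$-cell of $\cX_n$.
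\end{proof}

\begin{theorem}\label{thm:sc}
$\cX_N$ is connected and simply connected for $N=\lfloor\sqrt{|\Delta|}\rfloor$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:descent}, the claim for $\cX_N$ is equivalent to the same claim for $\cX_\infty$. But $\cX_\infty$ depends only on the symplectic lattice $L$, and all unimodular symplectic lattices of rank four are isomorphic. So it suffices to prove the theorem for a single discriminant.

Take $\Delta=0$, so that $\omega^2=0$ and $N=0$. One plane of level $0$ is $\omega L$. If $v\notin\omega L$, then $[v,w]=0$ exactly when $w\in\bQ v+\bQ\omega v$. So such a vertex $v$ lies in exactly one plane of level $0$, and that plane shares exactly one vertex with $\omega L$. Thus $\cX_0$ is one Farey tessellation with others attached to it at single vertices, and it has no squares. It is contractible.
\end{proof}

\section{A presentation for \texorpdfstring{$\PSL_2(\cO)$}{PSL2(O)}}\label{sec:3}

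From now on $\cO$ is the ring of integers of a quadratic field $K$. The \emph{ideal} of a vertex $v$ is $[v,L]$, the ideal generated by its entries. It is primitive, and its norm is called the \emph{norm} of $v$. For a frame, the ideal of $v_1$ is
\begin{equation}\label{eq:ideal}
\bZ n+\bZ A+\bZ\tau,\hspace{0.5cm}\text{which has norm}\hspace{0.5cm}\gcd(n,A).
\end{equation}
Each vertex $v$ lies in exactly one plane of level $0$, namely $Kv\cap L$.

\begin{lemma}\label{lem:orbits}
The $\SL_2(\cO)$-orbits of frames correspond bijectively to the integer solutions of (\ref{eq:quadric}). The $\Gamma$-orbits of oriented edges of $\cX_\infty$ correspond bijectively to symbols by (\ref{eq:ABC}). An edge with symbol $s$ runs from a vertex with ideal $\fa(s)$ to one with ideal $\fb(s)$.
\end{lemma}

\begin{proof}
Two frames that give the same solution have the same determinants $[v_i,v_j]$, and $[v_1,v_3]\neq0$. So some element of $\SL_2(K)$ maps one to the other. It preserves $L$, hence lies in $\SL_2(\cO)$.

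Conversely, given a solution, let $\tau=(-b+\sqrt\Delta)/2$ and
$$v_1=(1,0),\hspace{0.5cm}v_2=(n_2/\tau,n_1),\hspace{0.5cm}v_3=(0,\tau),\hspace{0.5cm}v_4=(-n_3/\tau,n_4).$$
These vectors of $K^2$ have the required determinants. In particular, they span a lattice $\Lambda$ that is self-dual for the $\bQ$-bilinear extension of $\pair{\cdot}{\cdot}$. Since $[\Lambda,\Lambda]\subseteq\cO$, we have $\pair{\omega\Lambda}{\Lambda}\subseteq\bZ$, so $\Lambda$ is an $\cO$-module. By Steinitz's theorem, $\Lambda=\cO e\oplus\fc f$ for a fractional ideal $\fc$ and vectors with $[e,f]=1$. The dual lattice is $\fc^{-1}e\oplus\cO f$, which forces $\fc=\cO$. So an element of $\SL_2(K)$ carries $\Lambda$ to $L$ and the $v_i$ to a frame.

By (\ref{eq:effect}), the solutions that come from extensions of a fixed pair $(v_1,v_2)$ are exactly those with given $n$, given $A$ and $C$ modulo $n$, and given $B$ modulo $2n$. For $n\neq0$ this is because $n_3$ is determined by (\ref{eq:ABC}). For $n=0$ it is because $\gcd(A,B,C)=1$, as $\Delta$ is fundamental, so that $n_3$ takes every integer value. Negating $v_1$ and $v_3$ changes $(n,A,B,C)$ to $(-n,-A,B,-C)$, which is the identification in Definition \ref{def:symbol}. The last claim follows from (\ref{eq:ideal}) and its analog for $v_2$.
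\end{proof}

By Lemma \ref{lem:form}, reversing an edge reverses its symbol, and the symbols around the triangle $v_1,v_2,-v_1-v_2$ are those in (\ref{eq:three}). If $(v_1,v_2,v_3,v_4)$ is a frame, then so is $(v_2,v_3,v_4,-v_1)$, with sides $n_2,n_3,n_4,n_1$ and with $-b$ in place of $b$. So the symbols around a square are those in (\ref{eq:four}).

Vertices of large norm keep $\cX_N$ from having finitely many orbits. They can be discarded by the usual reduction of binary quadratic forms.

\begin{notation}
Let $\cY_M$ be the subcomplex of $\cX_M$ spanned by the vertices of norm at most $M$.
\end{notation}

\begin{lemma}\label{lem:prune}
If $M\geq\lfloor\sqrt{|\Delta|/3}\rfloor$, the inclusion $\cY_M\subset\cX_M$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $v$ have norm $a>M$, so $|\Delta|/4a^2<3/4$. By (\ref{eq:ideal}), every edge of $\cX_M$ at $v$ has level $0$, and $v$ lies in no square of $\cX_M$. Its link is therefore the line of vertices $w+jv$, $j\in\bZ$, where $v,w$ is a basis of $Kv\cap L$. If $vw$ has symbol $[A,B,C]_0$, then $|A|=a$, and by Lemma \ref{lem:form} the norm of $w+jv$ is
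$$|Aj^2+Bj+C|=a\left|\Big(j+\frac B{2A}\Big)^2-\frac\Delta{4a^2}\right|.$$
This is less than $a$ exactly when $(j+B/2A)^2<1+\Delta/4a^2$. Since the right side exceeds $1/4$, these $j$ form a nonempty set of consecutive integers. The norm can equal $a$ only at integers adjacent to this set.

Now restore the missing vertices to $\cY_M$ in order of increasing norm, well-ordering those of equal norm arbitrarily. Each step attaches a cone over a nonempty path, which does not change the homotopy type.
\end{proof}

So $\cY_N$ is connected and simply connected. Its oriented edges are exactly those with small symbols. What remains is the standard passage from such an action to a presentation \cite{brown}, which we carry out directly to get explicit formulas.

\begin{definition}
A \emph{marking} of a vertex $v$ with ideal $\fa$ is a vector $v^*\in K^2$ with $[v,v^*]=1$ and $\fa v^*\subseteq L$. The element of $\PSL_2(K)$ with columns $v$ and $v^*$ is a \emph{marked vertex}. Let $u(\theta)=\left[\begin{smallmatrix}1&\theta\\0&1\end{smallmatrix}\right]$.
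\end{definition}

A marking gives $L=\fa^{-1}v\oplus\fa v^*$. Hence $\Gamma$ acts simply transitively on the marked vertices with a given ideal $\fa$. If $P$ is one of them, those with the same underlying vertex are the $Pu(\theta)$ for $\theta\in\fa^{-2}$.

For a symbol $s$ of level $n$, with $\lambda=(B+\sqrt\Delta)/2A$ when $n=0$, define
\begin{equation}\label{eq:gs}
g_s=u(\xi(s))\begin{bmatrix}0&-1/n\\ n&0\end{bmatrix}u(-\xi(\bar s))\;\text{ if }n>0,\hspace{0.6cm}g_s=\begin{bmatrix}\lambda&0\\0&\lambda^{-1}\end{bmatrix}\;\text{ if }n=0.
\end{equation}

\begin{lemma}\label{lem:matrices}
Each oriented edge $vw$ with symbol $s$ has marked vertices $P$ over $v$ and $Q$ over $w$ with $Q=Pg_s$. Moreover, suppose a triangle, a square, or an edge followed by its reverse has cycle $s_1,\dots,s_k$. Then $\theta_i\in\fb(s_i)^{-2}$, and starting from a suitable $P$, successive right multiplication by
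$$g_{s_1},\;u(\theta_1),\;\dots,\;g_{s_k},\;u(\theta_k)$$
passes through marked vertices over that closed path and returns to $P$.
\end{lemma}

\begin{proof}
Suppose $n=[v,w]>0$. Extend $(v,w)$ to a frame that realizes the representatives $A,B,C$ fixed in Notation \ref{not:theta}. Then $v^*=\rho_1v_2+\rho_2v_3+\rho_3v_4$ is a marking of $v$. Evaluating it with (\ref{eq:cramer}), and doing the same for the reversed edge, we get markings
\begin{equation}\label{eq:marks}
v^*=\frac w{[v,w]}-\xi(s)v\hspace{0.5cm}\text{and}\hspace{0.5cm}w^*=-\frac v{[v,w]}-\xi(\bar s)w.
\end{equation}
These formulas hold for either sign of $[v,w]$, and they give $Q=Pg_s$. If $n=0$, then $w=\lambda v$ by (\ref{eq:cramer}). For any marking $v^*$ of $v$, the vector $w^*=\lambda^{-1}v^*$ marks $w$, and again $Q=Pg_s$.

For the second claim, we must compare the markings that a vertex receives from its incoming and outgoing edges. Suppose two markings of $v$ have the forms $-p/[p,v]-\zeta v$ and $w/[v,w]-\zeta'v$. Taking their determinant shows that the second is the first plus $\theta v$, where
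\begin{equation}\label{eq:corner}
\theta=\zeta-\zeta'+\frac{[p,w]}{[p,v][v,w]}.
\end{equation}
Between edges $pv$ and $vw$ of positive level, we have $\zeta=\xi(\bar s_i)$ and $\zeta'=\xi(s_{i+1})$. The last term in (\ref{eq:corner}) is $0$ for a reversal and $-1/n$ for a triangle. For a square, set $v_{i+4}=-v_i$, so that $[v_i,v_{i+1}]=n_i$ and $[v_i,v_{i+2}]=\tau_i$ for all $i$. The last term is then $\tau_i/n_in_{i+1}$. Each time, $\theta=\theta_i$.

At the start of an edge of level $0$ we keep the incoming marking, which accounts for the remaining values $\theta_i=0$. A cycle (\ref{eq:two}) or (\ref{eq:three}) of level $0$ closes up because its values of $\lambda$ have product $\pm1$. Finally, suppose a square has $n_i=0$, so that $v_{i+1}=\lambda v_i$ with $\lambda=\tau_{i+1}/n_{i-1}$. The incoming marking of $v_{i+1}$ is
$$\lambda^{-1}\Big(-\frac{v_{i-1}}{n_{i-1}}-\xi(\bar s_{i-1})v_i\Big)=-\frac{v_{i-1}}{\tau_{i+1}}-\lambda^{-2}\xi(\bar s_{i-1})v_{i+1}.$$
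Apply (\ref{eq:corner}) to $(p,v,w)=(v_{i-1},v_{i+1},v_{i+2})$. Since $[p,v]=\tau_{i+1}$ and $[p,w]=n_{i+2}$, it gives $\theta=\theta_i$ once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\widetilde\cW$ be the following labeled graph. Its vertices are the marked vertices of norm at most $N$. If $P$ has ideal $\fa$, there is an edge labeled $t_\fa(\theta)$ from $P$ to $Pu(\theta)$ for each $\theta\in\fa^{-2}$. There is also an edge labeled $x_s$ from $P$ to $Pg_s$ for each small symbol with source $\fa$. By Lemma \ref{lem:matrices} and transitivity, $Pg_s$ is a marked vertex, and this edge lies over an edge of $\cY_N$ with symbol $s$.

The group $\Gamma$ acts freely on $\widetilde\cW$. The quotient $\cW$ has a vertex for each primitive ideal of norm at most $N$ and an edge for each generator. Attach a $2$-cell to $\cW$ for each relation (i), (iii), and (iv). These relations lift to closed paths, by (\ref{eq:gs}) and Lemma \ref{lem:matrices}. So after attaching the lifted cells, $\widetilde\cW\to\cW$ is a covering with group $\Gamma$.

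We claim that $\widetilde\cW$ is connected and simply connected. Project it to $\cY_N$ by forgetting markings and collapsing the $t$-edges. The fiber over each vertex is connected and, by (i), simply connected. Over an oriented edge of positive level there is exactly one $x$-edge, the one given by (\ref{eq:marks}). Over an oriented edge of level $0$, any two $x$-edges are opposite sides of a cell of type (iii). Consequently, every edge path in $\cY_N$ lifts to a path that follows $x$-edges forward and has any prescribed endpoints in the two end fibers. This lift is unique up to homotopy.

In particular, $\widetilde\cW$ is connected. The relations $x_sx_{\bar s}=1$ from (iv) let us assume that a given loop follows $x$-edges forward. Its projection reduces to a constant path by inserting and deleting reversals and boundaries of $2$-cells, since $\cY_N$ is simply connected. By Lemma \ref{lem:matrices}, each such reversal or boundary lifts to the boundary of a cell of type (iv). So the loop is null-homotopic, which proves the claim.

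Therefore $\Gamma\cong\pi_1(\cW)$. The primitive ideals of norm $n\geq2$ correspond to the classes $B$ modulo $2n$ with $B^2\equiv\Delta$ modulo $4n$. Each is the source of exactly one symbol $[0,B,1]_n$, and the target of that symbol is $\cO$. So the edges in (ii) form a spanning tree of $\cW$, and the presentation follows. If $h_\fa$ is the matrix (\ref{eq:gs}) of the tree edge with source $\fa$, and $h_\cO=1$, the isomorphism is
\begin{equation}\label{eq:iso}
x_s\mapsto h_{\fa(s)}^{-1}\,g_s\,h_{\fb(s)},\hspace{1cm}t_\fa(\theta)\mapsto h_\fa^{-1}u(\theta)h_\fa.
\end{equation}

It remains to count. Fix $n>0$ and a divisor $m$ of $n$. At most $n/m$ classes $A$ have $\gcd(A,n)=m$. For such an $A$ we need $B^2\equiv\Delta$ modulo $4m$. There are at most $d(m)$ ideals of norm $m$, where $d$ is the divisor function, so this leaves at most $d(m)n/m$ classes $B$. Each allows $m$ classes $C$. Hence the number of small symbols of positive level is at most
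$$\sum_{n\leq N}n^2\sum_{m\,|\,n}\frac{d(m)}m\leq N^3\sum_{m\geq1}\frac{d(m)}{m^2}\ll|\Delta|^{3/2}.$$
There are $O(N^2)$ small symbols of level $0$, and $O(N^2)$ ideals. A cycle (\ref{eq:two}) or (\ref{eq:three}) is determined by its first symbol. Rotate a cycle (\ref{eq:four}) so that $|n_1|$ is greatest. Then $|n_2|,|n_4|\leq|n_1|$ and $|b^2-\Delta|\leq8n_1^2$, so the first symbol determines the cycle up to a bounded number of choices.
\end{proof}

\section{Modular symbols and a division algorithm}\label{sec:4}

The module of \emph{modular symbols} is the group $\mathrm{Div}^0\,\bP^1(K)$ of formal sums of cusps with degree zero. An oriented edge $vw$ determines the modular symbol $(Kw)-(Kv)$.

\begin{corollary}\label{cor:manin}
For every quadratic field, $\mathrm{Div}^0\,\bP^1(K)$ is the abelian group generated by the oriented edges of levels $1,\dots,N$, subject only to the relations given by reversals, triangles, and squares of $\cX_N$, with edges of level $0$ omitted. The group $\Gamma$ permutes these generators freely, with one orbit for each small symbol of positive level.

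In particular, the module of $\Gamma$-coinvariants is generated by the small symbols, subject to $s=0$ in level $0$ and $s_1+\dots+s_k=0$ for each small cycle.
\end{corollary}

\begin{proof}
The first group described is $H_1(\cX_N,\cX_0)$. The components of $\cX_0$ are the planes $Kv\cap L$, one for each cusp. By Theorem \ref{thm:sc}, the exact sequence of the pair identifies this group with the kernel of $H_0(\cX_0)\to\bZ$. An element of $\SL_2(\cO)$ that fixes two $K$-independent vectors up to sign is $\pm1$. The rest follows from Lemma \ref{lem:orbits}.
\end{proof}

To use the corollary, for instance with Hecke operators, one must write a given modular symbol in terms of edges. For $\Delta<0$ this is done by the next result. Division with a bounded rational multiplier goes back to Hurwitz \cite{hurwitz}. For $M=N$, the procedure is a close relative of Martin's continued fractions \cite{martincf}, which use the multipliers $1,\dots,N$.

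\begin{proposition}\label{prop:euclid}
Let $\Delta<0$ and $M\geq1$. Given a vertex $v$ and $z\in L$ with $[v,z]\neq0$, there is a neighbor $w$ of $v$ in $\cX_M$ with
$$|[w,z]|^2\leq\left(\frac14+\frac{|\Delta|}{4(M+1)^2}\right)|[v,z]|^2.$$
\end{proposition}

\begin{proof}
Let $f(w)=[w,z]/[v,z]$. Both $[v,w]$ and $\Im f(w)$ are real linear forms on $v^\perp/\bZ v$. If $w,w'$ give a basis of this quotient, then $\pair w{w'}=\pm1$, and (\ref{eq:plucker}) gives $[v,w]f(w')-[v,w']f(w)=-[w,w']$. So the two forms have determinant $\pm\sqrt{|\Delta|}/2$. Minkowski's linear forms theorem provides a primitive class $w$ with
$$|[v,w]|<M+1\hspace{0.5cm}\text{and}\hspace{0.5cm}|\Im f(w)|\leq\frac{\sqrt{|\Delta|}}{2(M+1)}.$$
Add a multiple of $v$ to $w$ so that $|\Re f(w)|\leq1/2$.
\end{proof}

For $M=N$ the factor is less than $1/2$. So for $\lambda,\mu\in\cO$ with $\mu\neq0$, the modular symbol from $\infty$ to $\lambda/\mu$ is a sum of at most $2\log_2|\mu|+1$ edges. The factor is still less than $1$ for $M=\lfloor\sqrt{|\Delta|/3}\rfloor$, which gives a shorter list of generators.

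\begin{corollary}\label{cor:gens}
If $\Delta<0$, then $\Gamma$ is generated by those matrices (\ref{eq:iso}) for which the level and the norms of the ideals involved are at most $\sqrt{|\Delta|/3}$.
\end{corollary}

\begin{proof}
Let $M=\lfloor\sqrt{|\Delta|/3}\rfloor$. Since $|[v,z]|^2$ is an integer, repeating Proposition \ref{prop:euclid} joins any vertex to the plane $Kz\cap L$. So $\cX_M$ is connected, and by Lemma \ref{lem:prune} so is $\cY_M$. Given $g\in\Gamma$, lift a path in $\cY_M$ to a path in $\widetilde\cW$ from $1$ to $g$, and read its labels.
\end{proof}

Note that $\lfloor\sqrt{|\Delta|/3}\rfloor=1$ exactly for the five Euclidean fields.

\section{A lower bound for entries in generators}\label{sec:5}

For the rest of the paper $\Delta<0$. Let $e=(1,0)$. The bottom-left entry of $g^{-1}g'$ is $[ge,g'e]$. So $\cM(\Gamma)\leq M$ exactly when $e$ can be joined to each vector with coprime entries by a chain of such vectors whose consecutive determinants have magnitude at most $M$.

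The lower bound comes from showing that planes of small level form no closed chains. The argument is a growth estimate for continuants, of the kind Cohn used for elementary matrices \cite{cohn}.

\begin{lemma}\label{lem:tree}
Let $z_0,\dots,z_r$ be primitive vectors with $r\geq1$. Suppose $z_i$ and $z_{i+1}$ are independent and lie in a plane $\Pi_i$ with level between $1$ and $\sqrt{|\Delta|}/4$. If consecutive planes are distinct, then $[z_0,z_r]\neq0$.
\end{lemma}

\begin{proof}
Let $c_i$ be the index of $\bZ z_i+\bZ z_{i+1}$ in $\Pi_i$, and let $m_i=[z_i,z_{i+1}]$. Then $0<|m_i|\leq c_i\sqrt{|\Delta|}/4$. In $z_i^\perp/\bZ z_i$, the classes of $z_{i-1}$ and $z_{i+1}$ are divisible by $c_{i-1}$ and $c_i$. They are independent because $\Pi_{i-1}\neq\Pi_i$. Thus $|\pair{z_{i-1}}{z_{i+1}}|\geq c_{i-1}c_i$, and
$$|[z_{i-1},z_{i+1}]|\geq\tfrac12c_{i-1}c_i\sqrt{|\Delta|}\geq|m_{i-1}|+|m_i|.$$
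With $d_i=[z_0,z_i]$, identity (\ref{eq:plucker}) reads $m_{i-1}d_{i+1}=[z_{i-1},z_{i+1}]d_i-m_id_{i-1}$. So $|d_i|\geq|d_{i-1}|$ implies $|d_{i+1}|\geq|d_i|$. Since $d_0=0$ and $d_1\neq0$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:low}
$\cM(\Gamma)\geq\lfloor\sqrt{|\Delta|}/4\rfloor$.
\end{theorem}

\begin{proof}
Let $k=\lfloor\sqrt{|\Delta|}/4\rfloor$. Upper-triangular matrices do not generate $\Gamma$, so assume $k\geq2$. Then the only units are $\pm1$, and elements of $\cO$ with magnitude less than $k$ are rational.

Suppose $\cM(\Gamma)<k$. The vector $z=(1+k\omega,k^2)$ has coprime entries. So $e$ is joined to $\pm z$ by a chain of primitive vectors in which consecutive terms are independent and lie in a plane of level between $1$ and $k-1$. In a shortest such chain, consecutive planes are distinct. Both $z$ and $e$ lie in the plane with basis $e,(\omega,k)$, which has level $k$. Appending $e$ to the chain contradicts Lemma \ref{lem:tree}.
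\end{proof}

\section{An upper bound for entries in generators}\label{sec:6}

A path in $\cY_N$ has small consecutive determinants, but its vertices need not have coprime entries. We will replace them by nearby vectors that do. This cannot always be done inside a plane, since a ramified prime may divide every vector of the plane. So we work in the rank-three lattices $v^\perp$.

\begin{definition}
A \emph{bounded triple} at a primitive vector $v$ is a basis $(v,w,y)$ of $v^\perp$ such that $[v,w]$, $[v,y]$, and $\Re[w,y]$ have magnitude at most $2\sqrt{|\Delta|}$. A \emph{move} negates $w$ or $y$, swaps them, or adds to one of them $\pm1$ times another vector of the triple.
\end{definition}

Since $\pair wy=\pm1$, a bounded triple has $|[w,y]|\leq3\sqrt{|\Delta|}$.

We use Iwaniec's bound for Jacobsthal's function \cite{iwaniec}: there is an absolute constant $c$ such that every interval of length $c(\log2m)^2$ contains an integer coprime to $m$. By the Chinese remainder theorem, such an interval also contains an integer that avoids one prescribed class modulo each prime dividing $m$. Sieving along a line for coprime entries is the device of \cite{martin}. Here the choice of line leaves only one class to avoid for each prime.

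\begin{lemma}\label{lem:coprime}
For each bounded triple there are integers $i,j\ll(\log|\Delta|)^2$ such that $y+iv+jw$ has coprime entries.
\end{lemma}

\begin{proof}
For any integer $i$, the element $\sigma_i=[w,y+iv]$ satisfies $\cO=\bZ+\bZ\sigma_i$. So $\cO/(\sigma_i)$ is cyclic, and the primes dividing $\sigma_i$ have distinct prime norms.

Let $\fq$ be a prime dividing both entries of $w$. It divides $\sigma_0$. The vectors $v$ and $y$ are not both in $\fq L$, because $L/v^\perp$ is cyclic and $L/\fq L$ is not. So $y+iv\in\fq L$ for at most one class of $i$ modulo the norm of $\fq$. As $|\sigma_0|^2\leq9|\Delta|$, we can choose $0\leq i\ll(\log|\Delta|)^2$ so that no prime divides both $w$ and $y+iv$.

A prime that divides $y+iv+jw$ divides $\sigma_i$. By the choice of $i$, each prime divisor of $\sigma_i$ excludes at most one class of $j$. Since $\log|\sigma_i|\ll\log|\Delta|$, a second use of Iwaniec's bound gives $j$.
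\end{proof}

\begin{lemma}\label{lem:moves}
Any two bounded triples at $v$ are joined by moves through bounded triples.
\end{lemma}

\begin{proof}
Apply the subtractive Euclidean algorithm to the integers $[v,w]$ and $[v,y]$. This never increases the larger of their magnitudes, and it changes $[w,y]$ at most by a sign. We arrive at $[v,w]=a$, $[v,y]=0$, and $\pair wy=1$, where $a$ is the positive generator of $[v,v^\perp]$. Next add $\pm v$ to $y$ repeatedly, never increasing $|\Re[w,y]|$, until $\Re[w,y]\in(-a/2,a/2]$.

Now $v,y$ is a basis of $Kv\cap L$. So $y=\lambda v$, where $\lambda$ is determined by $v$ up to sign and addition of integers. Since $[w,y]=-a\lambda$, our normalizations determine $\lambda$ completely. The vector $w$ is then determined modulo $\bZ v+\bZ y$. Adding $\pm v$ or $\pm y$ to $w$ changes none of the three determinants, so any two normalized triples are joined through bounded ones.
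\end{proof}

\begin{lemma}\label{lem:frame}
Each edge of $\cY_N$ extends to a frame in which $|b|$ and all $|n_i|$ are at most $2\sqrt{|\Delta|}$.
\end{lemma}

\begin{proof}
We use (\ref{eq:ABC}) and (\ref{eq:effect}). If $n=0$, then $|A|,|C|\leq N$ and $B^2<4AC$, and we may take $n_3=0$. If $1\leq n\leq N$, choose $|B|\leq n$ and $\sqrt{|\Delta|}\leq A<2\sqrt{|\Delta|}$. Adding $n$ to $C$ adds $A$ to $n_3$, so we may also arrange $|n_3|\leq A/2$. Then $|4AC|=|B^2-\Delta+4nn_3|\leq6|\Delta|$, which gives $|C|\leq\frac32\sqrt{|\Delta|}$.
\end{proof}

\begin{theorem}\label{thm:up}
$\cM(\Gamma)\ll\sqrt{|\Delta|}\,(\log|\Delta|)^4$.
\end{theorem}

\begin{proof}
Let $z$ have coprime entries. Then $e$ and $z$ are vertices of norm $1$, so they are joined by a path in $\cY_N$. Extend each edge $v_1v_2$ of this path to a frame as in Lemma \ref{lem:frame}. The frame contains a bounded triple $(v_1,v_2,v_4)$ at $v_1$ and a bounded triple $(v_2,v_1,v_3)$ at $v_2$. At each interior vertex of the path, join its two triples using Lemma \ref{lem:moves}.

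This produces a sequence of bounded triples that starts at $e$ and ends at $\pm z$. Two consecutive triples either differ by a move or lie in one of our frames. In both situations, all determinants among their vectors are $O(\sqrt{|\Delta|})$. Replace each triple by a vector from Lemma \ref{lem:coprime}, and put $e$ and $z$ at the two ends. By bilinearity, consecutive vectors in the resulting chain have determinant $O(\sqrt{|\Delta|}(\log|\Delta|)^4)$. All of them have coprime entries.
\end{proof}

Theorems \ref{thm:low} and \ref{thm:up} together prove Theorem \ref{thm:entries}.

The logarithm enters only through Lemma \ref{lem:coprime}. Theorem \ref{thm:main} and Corollary \ref{cor:gens} avoid it because they allow vertices in every ideal class. We do not know whether $\cM(\Gamma)\ll\sqrt{|\Delta|}$. Nor have we determined the optimal size of the other three entries. Multiplying the generators of Theorem \ref{thm:up} by translations bounds all of their entries by $O(|\Delta|^{3/2}(\log|\Delta|)^4)$, but we have no matching lower bound.

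\end{document}
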